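\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{\bf Spreading Speeds and Homogenization for an Ignition Model in a Random Habitat of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the large time behavior of a reaction-diffusion equation of ignition type in an i.i.d.\ random habitat in $\R^d$. Homogenization of such equations has been known only for $d\le3$, because in higher dimensions a thin hot filament may run ahead of the burned region. We remove this restriction for habitats whose most favorable configuration is spatially homogeneous. We first show that the transition zone has at most logarithmic width. Then we prove that there is a single deterministic spreading speed in each direction, with an error $O(t^\alpha)$ for every $\alpha>1/2$. We also obtain homogenization for general initial sets and identify the Wulff shape. Finally, we apply these results to random checkerboards and Poisson clouds.

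\section{Introduction}

Front propagation in heterogeneous media has been studied intensively since the work of G\"artner and Freidlin \cite{GF}. For reactions of ignition type in periodic media, pulsating fronts were constructed by Xin \cite{Xin} and by Berestycki and Hamel \cite{BH}. In stationary ergodic media on the line, the spreading speed was obtained by Nolen and Ryzhik \cite{NR} and by Zlato\v{s} \cite{Z13}. In several dimensions, KPP reactions can be treated through their linearization (see Lions and Souganidis \cite{LS}), but ignition reactions cannot. Lin and Zlato\v{s} \cite{LZ} proved the existence of a Wulff shape for stationary ergodic ignition reactions when $d\le3$, and deduced homogenization when this shape has no corners. Later, Zhang and Zlato\v{s} \cite{ZZ1} proved homogenization for pure ignition reactions with a finite range of dependence, and they found an algebraic rate in \cite{ZZ2}, again for $d\le3$. Their method builds on that of Armstrong and Cardaliaguet \cite{AC} for Hamilton--Jacobi equations and geometric motions (see also Fischer and Ingmanns \cite{FI}). For nonconvex Hamilton--Jacobi equations, ergodicity alone is known to be insufficient \cite{Zil,FS}.

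The restriction $d\le3$ comes from a theorem of Zlato\v{s} \cite{Z17}. He showed that the zone between the states $0$ and $1$ has bounded width when $d\le3$, and that its width may grow linearly in time when $d\ge4$. The reason is that $\R^{d-1}$ then carries nonconstant bounded superharmonic functions. A hot filament can therefore be an intermediate steady state, and it may advance faster than the burned region without igniting its surroundings. As noted in \cite{LZ}, the width is almost surely unbounded even for some i.i.d.\ reactions. Zhang and Zlato\v{s} \cite{ZZ1} left open whether the restriction on the dimension is needed for random reactions with a finite range of dependence, and their results for $d\ge4$ are conditional on a priori estimates of the width. To our knowledge, no unconditional homogenization theorem for non-periodic ignition reactions is available for $d\ge4$.

In this paper we prove such a theorem in every dimension for
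\begin{equation}\label{eq}
u_t=\Delta u+f(x,u,\omega),\qquad t>0,\ x\in\R^d,\quad d\ge2.
\end{equation}
Here $u\in[0,1]$ is the temperature, and the ignition reaction $f$ is a local function of independent random variables $\omega=(\omega_k)_{k\in\Z^d}$. Our structural assumption is that these variables have a most favorable value, for which the reaction is homogeneous. It holds for the usual checkerboard and Poisson models. Since we do not require $f$ to be of pure ignition type, the results are also new for some reactions in dimensions two and three. We do not settle the case of an arbitrary reaction with a finite range of dependence.

One step of our proof resembles an idea of Yu and Zhao \cite{YZ} for competition systems in a periodic habitat. An order preserving system has a slowest and a fastest spreading speed \cite{WLL,FZ}, and these can differ only if an intermediate steady state runs ahead. Yu and Zhao excluded this by an exponential upper solution which moves at a suitably chosen speed. In our problem intermediate states do exist, so that such an upper solution will be violated from time to time. We place it in a ball which shrinks at the speed guaranteed by the comparison principle, and we reveal the habitat as the ball shrinks. Each time the upper solution is in danger, there is a fixed chance that the intruding filament meets a most favorable patch. Such a patch supports no intermediate state which can be reached from below, so the filament ignites it. Hence the upper solution can be violated only logarithmically many times in a row without a new ignition.

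Several other ingredients are borrowed. The use of rare favorable patches is in the spirit of van den Berg and Kesten \cite{BK}. The absence of intermediate states rests on an estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Once the width is controlled, we follow the scheme of martingale estimates and approximate additivity in \cite{ACS,AC,ZZ1}, with upper solutions of Fife--McLeod type \cite{FM}. The passage from planar speeds to general sets is the usual viscosity argument \cite{BS,LZ}.

Section 2 contains the hypotheses and the deterministic estimates. In section 3, we bound the width of the transition zone. In section 4, we prove that there is a single spreading speed in each direction, and in section 5 we deduce homogenization. Section 6 gives examples. The Appendix contains a Liouville theorem for stable steady states.

\section{The initial value problem}

Let $(E,\nu)$ be a probability space, $\Omega=E^{\Z^d}$, $\PP=\nu^{\otimes\Z^d}$, and $(\sigma_k\omega)_l=\omega_{k+l}$. We extend all reactions by zero for $u\notin[0,1]$, and impose the following conditions for all $\omega\in\Omega$.
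\begin{enumerate}
\item[(H1)] $f$ is measurable in $\omega$ and $L$-Lipschitz in $(x,u)$, and $f(x+k,u,\omega)=f(x,u,\sigma_k\omega)$ for $k\in\Z^d$. Moreover, $f(x,\cdot,\omega)$ depends only on those $\omega_k$ with $|k-x|\le r_0$.
\item[(H2)] $f_0(u)\le f(x,u,\omega)\le g(u)$, where $f_0$ and $g$ are $L$-Lipschitz and vanish at $u=1$. There are $0<\theta\le\theta_0<\theta_1<1$ such that $g=0$ on $[0,\theta]$, $g>0$ on $(\theta,1)$, $f_0=0$ on $[0,\theta_0]$ and $f_0>0$ on $(\theta_0,1)$. On $[\theta_1,1]$, $f$ is nonincreasing in $u$ and $f_0(u)\ge(1-u)/L$. If $d\ge10$, then also $\liminf_{u\downarrow\theta}g(u)/(u-\theta)>0$.
\item[(H3)] There is an element $\star\in E$ with the following properties, where $\omega^I$ denotes $\omega$ with the coordinates in $I\subset\Z^d$ replaced by $\star$.
\begin{enumerate}
\item[(a)] $f(\cdot,\cdot,\omega^I)\ge f(\cdot,\cdot,\omega)$ for every $I$, and $f(x,u,\omega^{\Z^d})=g(u)$.
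\item[(b)] For each $\delta>0$ there is $E_\delta\subset E$ with $\nu(E_\delta)>0$ such that $f(\cdot,\cdot,\omega^I)\le f(\cdot,\cdot,\omega)+\delta$ whenever $\omega_k\in E_\delta$ for all $k\in I$.
\end{enumerate}
\end{enumerate}

Condition (H3) says that $\star$ is the most favorable value, that it produces a homogeneous reaction, and that it lies in the support of $\nu$. We assume (H1)--(H3) throughout. All solutions take values in $[0,1]$. We write $B_r(x)$ for the open ball, which is empty if $r\le0$, and $N_r(A)$ for the closed $r$-neighborhood of $A$. The letter $C$ denotes constants which may depend on $d$, $f$, $\nu$ and on fixed exponents, but not on $\omega$ or on the initial set.

\begin{lemma}\label{finite}
Let $\delta\ge0$, and let $z\le1$ be continuous on $[0,s]\times\overline{B_r(x)}$. If $z(0,\cdot)\le\delta$, and $z_t-\Delta z\le Lz+\delta$ wherever $z>0$, then
\[
z(s,x)\le e^{(L+1)s}\big(\delta+2d\,e^{-r/\sqrt d}\big).
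\]
\end{lemma}
\begin{proof}
Compare $z$ with $e^{(L+1)t}\big(\delta+\sum_{i,\pm}e^{\pm(y_i-x_i)-r/\sqrt d}\big)$.
\end{proof}

On a large ball, the energy $\int(\frac12|\nabla\psi|^2-\int_0^\psi f_0)$ has a negative minimum in $H^1_0$. Extending a minimizer by zero and translating it, we obtain a Lipschitz function $\psi\ge0$, supported in some $B_{R_0}(0)$, with
\[
\Delta\psi+f_0(\psi)\ge0\ \text{ weakly},\qquad \beta:=\psi(0)=\max\psi\in(\theta_0,1).
\]
For a nonempty closed set $A$, let $u_A=u_A(t,x;\omega)$ be the solution of \eqref{eq} with initial value $\sup_{y\in A}\psi(\cdot-y)$. Since $u_A(t,\cdot)\ge\psi(\cdot-y)$ for all $y\in A$ and $t\ge0$, the function $u_A$ is nondecreasing in $t$. We define the burning time of $x$ by
\[
T_A(x)=T_A(x;\omega):=\min\{t\ge0:\ u_A(t,\cdot)\ge\psi(\cdot-x)\}.
\]

\begin{proposition}\label{basic}
There is $M\ge1$ such that the following hold for all $\omega$ and all nonempty closed sets $A$ and $\Gamma$.
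\begin{enumerate}
\item[(i)] $T_A=0$ on $A$, and $T_A(y)\le T_A(x)+M(|x-y|+1)$.
\item[(ii)] If $A\subset N_r(\Gamma)$, then $T_\Gamma\le T_A+M(r+1)$.
\item[(iii)] $\dist(x,A)/M-M\le T_A(x)\le M(\dist(x,A)+1)$.
\item[(iv)] $1-u_A(t,x)\le Me^{-(t-T_A(x))/M}$ for all $t\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v_t=\Delta v+f_0(v)$ with $v(0,\cdot)=\psi$. The strong maximum principle gives $v(1,\cdot)>\psi$ on $\R^d$. Hence there is $h>0$ with $v(1,\cdot)\ge\psi(\cdot-z)$ for $|z|\le h$, and so $v(k,\cdot)\ge\psi(\cdot-z)$ for $|z|\le kh$ and $k\in\mathbb N$. This yields (i), (ii) and the upper bound in (iii). The lower bound follows from Lemma \ref{finite}.

Choose $\mu>0$ with $f_0(u)\ge\mu(1-u)$ on $[\beta,1]$. For $t\ge4$ we have $v\ge\beta$ on $[t/2,t]\times B_{ht/4}(0)$. On this set the comparison principle gives
\[
1-v(s,y)\le e^{-\mu(s-t/2)}+\sum_{i,\pm}e^{\sqrt\mu\,(\pm y_i-ht/(4\sqrt d))}.
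\]
Since $u_A(T_A(x)+t,x)\ge v(t,0)$, we obtain (iv).
\end{proof}

Next we construct the exponential upper solution. Set
\[
\kappa_1=\frac1{4M\sqrt d},\qquad \kappa=\frac{\kappa_1}{\sqrt d},\qquad
\eta=\min\Big\{\frac{\kappa_1^2\theta}{L},\frac{1-\theta}2\Big\}.
\]
By (H2), we have $f\le\kappa_1^2u$ whenever $u\le\theta+\eta$.

\begin{lemma}\label{cone}
Let $u$ solve \eqref{eq}, let $t,s\ge0$, and set $r(t')=s+(t-t')/(2M)$. Suppose that $u(0,\cdot)=0$ on $B_{r(0)}(y)$ and that $u(t',\cdot)\le\theta+\eta$ on $B_{r(t')}(y)$ for $0\le t'\le t$. Then $u(t,y)\le2d\,e^{-\kappa s}$.
\end{lemma}
\begin{proof}
The function $Z(t',z)=\sum_{i,\pm}\exp\big(\kappa_1(\pm(z_i-y_i)-r(t')/\sqrt d)\big)$ satisfies $Z_{t'}-\Delta Z=\kappa_1^2Z$, and $Z\ge1$ when $|z-y|=r(t')$. Thus $u\le Z$ in the cone.
\end{proof}

The last lemma of this section shows that a filament cannot enter a most favorable patch without igniting it.

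\begin{lemma}\label{top}
There is $R>R_0$ with the following property. Let $u$ be a solution of \eqref{eq} which is nondecreasing in time. Suppose that $f(x,\cdot,\omega)=g$ and $u(0,x)=0$ for all $x\in B_R(y)$. If $u(t,y)\ge\theta+\eta$, then $u(t+R,\cdot)\ge(1+\beta)/2$ on $B_{R_0}(y)$.
\end{lemma}
\begin{proof}
Suppose that the statement fails for every large integer $R=k$, with a solution $u_k$ and a time $t_k$. After a translation, $y=0$. Lemma \ref{finite} shows that $t_k\to\infty$. By parabolic estimates, a subsequence of $u_k(t_k+\cdot,\cdot)$ converges locally in $C^{1,2}$ to a solution $U$ of $U_t=\Delta U+g(U)$. As $t\to\infty$, $U$ increases to a solution $V$ of $-\Delta V=g(V)$ in $\R^d$. We have $V(0)\ge\theta+\eta$ and $\inf_{B_{R_0}(0)}V\le(1+\beta)/2$. In particular, $V$ is not constant, since $g>0$ on $(\theta,1)$.

We show that $V$ is stable. Fix $\delta\in(0,\theta)$, and choose $t_\delta$ with $U(t_\delta,0)>V(0)-\delta$. For large $k$ there is $s_k\le t_k+t_\delta$ with $u_k(s_k,0)=V(0)-\delta$, and again $s_k\to\infty$. A subsequence of $u_k(s_k,\cdot)$ converges in $C^2_{loc}$ to a function $V_\delta\le V$ with $\Delta V_\delta+g(V_\delta)\ge0$. Then $w_\delta=V-V_\delta\ge0$ satisfies
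\[
-\Delta w_\delta\ge g(V)-g(V_\delta)\ge-Lw_\delta,\qquad w_\delta(0)=\delta.
\]
The strong maximum principle gives $w_\delta>0$. Applied to limits of the precompact family $(w_\delta)$, it also gives $w_\delta\to0$ locally uniformly as $\delta\to0$. For $\varphi\in C_c^\infty(\R^d)$, we multiply by $\varphi^2/w_\delta$ and integrate by parts to get
\[
\int\frac{g(V)-g(V_\delta)}{V-V_\delta}\,\varphi^2\le\int|\nabla\varphi|^2 .
\]
By Fatou's lemma, $V$ is stable in the sense of \eqref{stable}. Theorem \ref{liouville} in the Appendix then shows that $V$ is constant, a contradiction.
\end{proof}

\section{The width of the transition zone}

In this section, we show that with high probability the temperature at a point is exponentially small until shortly before its burning time. Let $\gamma=\kappa/M$.

\begin{definition}
Let $D\ge0$. A closed set $A$ is said to be $D$-regular at $y$ for $\omega$ if
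\[
u_A(t,y;\omega)\le e^{-\gamma(T_A(y;\omega)-t-D)},\qquad\forall t\ge0.
\]
It is $D$-regular on a set if it is $D$-regular at each point of that set.
\end{definition}

If $A$ is $D$-regular at $y$, then
\begin{equation}\label{warm}
u_A(t,y)\ge\theta/2\quad\text{implies}\quad T_A(y)\le t+D+C.
\end{equation}

\begin{theorem}\label{width}
For every nonempty closed set $A$, every $x\in\R^d$ and every $D\ge0$,
\[
\PP\big(A\text{ is not $D$-regular on }B_1(x)\big)\le C(1+\dist(x,A))\,e^{-D/C}.
\]
\end{theorem}
\begin{proof}
Write $u=u_A$. With $R$ as in Lemma \ref{top}, set
\[
\ell=\kappa^{-1}\log(2d/\theta),\qquad\lambda=2(R+\ell+2r_0),\qquad\tau=M\lambda.
\]
We construct random radii $\rho_j$, starting from $\rho_0=\dist(x,A)-R_0$, such that
\begin{equation}\label{inv}
\rho_{j+1}\le\rho_j-\lambda,\qquad u(j\tau,\cdot)\le\theta+\eta\ \text{ on }B_{\rho_j}(x).
\end{equation}
Note that $u(0,\cdot)=0$ on $B_{\rho_0}(x)$.

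Suppose that $\rho_0,\dots,\rho_j$ have been constructed. We first record the bound
\begin{equation}\label{tail}
u(j\tau,y)\le2d\,e^{-\kappa(\rho_j-\lambda/2-|y-x|)},\qquad\forall y\in\R^d.
\end{equation}
It is trivial unless $s:=\rho_j-\lambda/2-|y-x|\ge0$. In that case, for $1\le i\le j$ and $(i-1)\tau\le t'\le i\tau$, we have
\[
|y-x|+s+\frac{j\tau-t'}{2M}\le\rho_j+\frac{(j-i)\lambda}2\le\rho_i.
\]
So Lemma \ref{cone} applies, by \eqref{inv} and the monotonicity of $u$ in time, and it gives \eqref{tail}.

Define
\[
I_j=\{k\in\Z^d:\ |k-x|<\rho_j-\lambda/2-\ell-r_0\},\qquad \bar u_j=u_A(\cdot,\cdot\,;\omega^{I_j}).
\]
By (H3)(a), $\bar u_j\ge u$. The reactions for $\omega$ and $\omega^{I_j}$ differ only in $B_{\rho_j-\lambda/2-\ell}(x)$. There $u\le\theta$ up to time $j\tau$ by \eqref{tail}, so both reactions vanish. Hence
\begin{equation}\label{same}
\bar u_j=u\quad\text{on }[0,j\tau]\times\R^d.
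\end{equation}
By \eqref{tail}, \eqref{same} and Lemma \ref{finite}, there is a constant $\ell_1$ such that
\begin{equation}\label{depth}
\bar u_j((j+1)\tau,\cdot)\le\theta\quad\text{on }B_{\rho_j-\ell_1}(x).
\end{equation}

We call step $j$ \emph{quiet} if $\bar u_j((j+1)\tau,\cdot)\le\theta+\eta$ on $B_{\rho_j-\lambda}(x)$, and then we set $\rho_{j+1}=\rho_j-\lambda$. Otherwise we call the step \emph{critical}. In that case, let $y_j$ be the first point of $B_{\rho_j-\lambda}(x)$, in a fixed enumeration of $\mathbb Q^d$, with $\bar u_j((j+1)\tau,y_j)>\theta+\eta$. By \eqref{depth}, $|y_j-x|\ge\rho_j-\ell_1$.

\smallskip
\noindent{\it Claim.} There are constants $R_1,\delta>0$ with the following property. If step $j$ is critical and
\begin{equation}\label{success}
\omega_k\in E_\delta\quad\text{for all }k\in I_j\cap B_{R_1}(y_j),
\end{equation}
then $T_A(y_j)\le(j+1)\tau+R$.

\smallskip
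Indeed, by the choice of $\lambda$, every lattice point within distance $r_0$ of $B_R(y_j)$ belongs to $I_j$. So the reaction for $\omega^{I_j}$ equals $g$ on $B_R(y_j)$, and Lemma \ref{top} gives
\[
\bar u_j((j+1)\tau+R,\cdot)\ge(1+\beta)/2\quad\text{on }B_{R_0}(y_j).
\]
By \eqref{success} and (H3)(b), we have $f(\cdot,\cdot,\omega^{I_j})\le f(\cdot,\cdot,\omega)+\delta$ on $B_{R_1-r_0}(y_j)$. We apply Lemma \ref{finite} to $\bar u_j-u$ from time $j\tau$ on, and use \eqref{same}. At time $(j+1)\tau+R$ this gives, on $B_{R_0}(y_j)$,
\[
\bar u_j-u\le e^{(L+1)(\tau+R)}\big(\delta+2d\,e^{-(R_1-r_0-R_0)/\sqrt d}\big).
\]
The right-hand side is at most $(1-\beta)/2$ if $R_1$ is large and $\delta$ is small. Then $u((j+1)\tau+R,\cdot)\ge\psi(\cdot-y_j)$, which proves the claim.

\smallskip
After a critical step we set $\rho_{j+1}=\rho_j-\lambda_1$, where $\lambda_1=\lambda+\ell_1+R_1$. In both cases \eqref{inv} continues to hold, so the construction is complete. We call a critical step \emph{successful} if \eqref{success} holds.

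Let $\mathcal G_j$ be generated by $\rho_0,\dots,\rho_j$ and $(\omega_k)_{k\notin I_j}$. The sets $I_j$ decrease, and $\bar u_j$ does not depend on $(\omega_k)_{k\in I_j}$. Thus the type of step $j$, the point $y_j$ and the radius $\rho_{j+1}$ are $\mathcal G_j$-measurable. By induction, conditionally on $\mathcal G_j$, the variables $(\omega_k)_{k\in I_j}$ are independent with law $\nu$. So a critical step is successful with conditional probability at least
\[
p:=\nu(E_\delta)^{(2R_1+1)^d}>0.
\]
Its success is $\mathcal G_{j+1}$-measurable, because $B_{R_1}(y_j)$ does not meet $I_{j+1}$.

Let $N$ be the length of the longest run of failures in the sequence of critical steps. A step can be critical only if $\rho_j>0$, so there are at most $C(1+\dist(x,A))$ critical steps. Therefore,
\begin{equation}\label{runs}
\PP(N\ge m)\le C(1+\dist(x,A))(1-p)^m,\qquad m\ge1.
\end{equation}

Now consider $\Phi_j=j\tau+M\rho_j$. This quantity does not change at a quiet step, and it decreases by at most $M\lambda_1$ at a critical step. By Proposition \ref{basic}(iii), $T_A(x)\le\Phi_0+C$. If step $i$ is successful, then the claim and Proposition \ref{basic}(i) give $T_A(x)\le\Phi_i+C$. Using the last successful step before $j$, or $\Phi_0$ if there is none, we obtain
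\[
T_A(x)\le\Phi_j+C(N+1),\qquad\forall j\ge0.
\]
For $t\ge0$ and $y\in B_1(x)$, take $j=\lceil t/\tau\rceil$. Then $M\rho_j\ge T_A(y)-t-C(N+1)$, and \eqref{tail} yields
\[
u(t,y)\le u(j\tau,y)\le e^{-\gamma(T_A(y)-t-C(N+1))}.
\]
Hence $A$ is $C(N+1)$-regular on $B_1(x)$, and the theorem follows from \eqref{runs}.
\end{proof}

\begin{remark}
Fix $A$. By Theorem \ref{width}, the Borel--Cantelli lemma and Proposition \ref{basic}(iv), the following holds almost surely. For all large $|y|$ and all $\varepsilon\in(0,1/2)$, the time which $u_A(\cdot,y)$ needs to rise from $\varepsilon$ to $1-\varepsilon$ is at most $C\log(|y|/\varepsilon)$.
\end{remark}

\section{Spreading speeds}

In this section, we prove that the fastest and the slowest spreading speeds exist and coincide. We begin with two deterministic comparison results. In both of them we assume that
\begin{equation}\label{range}
D_0\le D\le n\le e^D,
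\end{equation}
where $D_0\ge R_0+r_0$ is a sufficiently large constant.

\begin{lemma}\label{stab}
There are constants $C_1,K_0\ge1$ such that the following holds with $\zeta=e^{-C_1D}$. Let $A$ be $D$-regular on $B_{K_0n}(x)$ for $\omega'$, and let $v=u_A(t_1+\cdot,\cdot\,;\omega')$ with $t_1\ge D+1$. Let $u$ solve \eqref{eq} in a habitat $\omega$. Suppose that for each $y\in B_{K_0n}(x)$ we have $u(0,y)\le v(0,y)+\zeta$, and
\[
\text{either}\quad f(y,\cdot,\omega)=f(y,\cdot,\omega')\quad\text{or}\quad v(0,y)\ge1-\zeta .
\]
Then $u(s,x)\le v(s+1,x)+2\zeta$ for $0\le s\le n$.
\end{lemma}
\begin{proof}
Let $w=\partial_tu_A(\cdot,\cdot\,;\omega')$. We first show that
\begin{equation}\label{ut}
w(t,y)\ge e^{-CD}
\end{equation}
if $t\ge D+1$, $A$ is $D$-regular at $y$, and $\theta/2\le u_A(t,y)\le\theta_1$.

By \eqref{warm} and Proposition \ref{basic}(iv), $u_A(t+2D,y)\ge(1+\theta_1)/2$. So there is $s\in[0,2D]$ with $w(t+s,y)\ge(1-\theta_1)/(4D)$. Let $G_t$ be the heat kernel and $w_0=w(t-D,\cdot)$, so that $0\le w_0\le C$. Since $f$ is $L$-Lipschitz in $u$, time difference quotients of $u_A$ can be compared with solutions of the heat equation. This gives
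\[
w(t,y)\ge e^{-LD}(G_D*w_0)(y),\qquad w(t+s,y)\le e^{3LD}(G_{D+s}*w_0)(y).
\]
Moreover, $G_{D+s}\le C\,G_D^{1/4}G_{9D}^{3/4}$. By H\"older's inequality, $G_{D+s}*w_0\le C(G_D*w_0)^{1/4}$, and \eqref{ut} follows.

Now let $\hat v(s,y)=v((1+1/n)s,y)+\zeta$. Evaluating $v$ at time $(1+1/n)s$, we have
\[
\hat v_s-\Delta\hat v-f(y,\hat v,\omega)=\frac{v_t}n+f(y,v,\omega')-f(y,v+\zeta,\omega).
\]
We check that this is nonnegative for $y\in B_{K_0n}(x)$. If $v(0,y)\ge1-\zeta$, the last term vanishes. Otherwise the two reactions agree at $y$. Then the last term vanishes if $v\le\theta/2$, and the difference of the last two terms is nonnegative if $v\ge\theta_1$. In the remaining range, \eqref{range} and \eqref{ut} give $v_t/n\ge L\zeta$ if $C_1$ is large.

Lemma \ref{finite}, applied to $u-\hat v$ with $\delta=0$, now yields
\[
u(s,x)\le\hat v(s,x)+2d\,e^{(L+1)n-K_0n/\sqrt d}.
\]
The last term is at most $\zeta$ if $K_0$ is large, and $\hat v(s,x)\le v(s+1,x)+\zeta$.
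\end{proof}

Set $K=2K_0$. The next lemma allows us to restart the evolution from a set $\Gamma$.

\begin{lemma}\label{restart}
Let $A$ be $D$-regular on $B_{Kn}(x)$ for $\omega$, and let $\Gamma$ be $D$-regular on $B_{Kn}(x)$ for $\omega'$. Suppose that the reactions for $\omega$ and $\omega'$ agree outside $N_D(\Gamma)$. Write $T_A=T_A(\cdot\,;\omega)$ and $T_\Gamma=T_\Gamma(\cdot\,;\omega')$, and assume that $T_\Gamma(x)\le n$. Then the following hold for $t\ge0$.
\begin{enumerate}
\item[(i)] If $T_A\le t$ on $B_{Kn}(x)\cap\Gamma$, then $T_A(x)\le t+T_\Gamma(x)+CD$.
\item[(ii)] If $x\notin\Gamma$ and $T_A>t$ on $B_{Kn}(x)\setminus\Gamma$, then $T_A(x)\ge t+T_\Gamma(x)-CD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_2\ge2$ be a large constant.

(i) Take $u=u_\Gamma$ and $v=u_A(t+C_2D+\cdot,\cdot)$. On $N_D(\Gamma)\cap B_{K_0n}(x)$ we have $T_A\le t+M(D+1)$, so $v(0,\cdot)\ge1-\zeta$ there by Proposition \ref{basic}(iv). Outside $N_D(\Gamma)$ we have $u(0,\cdot)=0$. Lemma \ref{stab} with $s=T_\Gamma(x)$ gives $v(s+1,x)\ge\beta-2\zeta\ge\theta/2$. The conclusion follows from \eqref{warm}.

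(ii) Let $t_0=(t-C_2D)_+$, and take $u=u_A(t_0+\cdot,\cdot)$ and $v=u_\Gamma(C_2D+\cdot,\cdot)$. Then $v(0,\cdot)\ge1-\zeta$ on $N_D(\Gamma)$. We claim that $u(0,\cdot)\le\zeta$ on $B_{K_0n}(x)\setminus N_D(\Gamma)$. If $t_0>0$, this follows from the regularity of $A$. If $t_0=0$, it holds because $T_A=0$ on $A$, which forces $A\cap B_{Kn}(x)\subset\Gamma$.

Put $s=T_A(x)-t_0>0$. If $s\le n$, then Lemma \ref{stab} gives $v(s+1,x)\ge\beta-2\zeta$, and hence $T_\Gamma(x)\le s+CD$ by \eqref{warm}. If $s>n$, this inequality is trivial. Since $t_0\ge t-C_2D$, the result follows.
\end{proof}

From now on we take $D=\log^2n$, with $n$ large. We say that an event holds \emph{with high probability} if the probability of its complement is $O(n^{-m})$ for every $m$. By Theorem \ref{width}, a given closed set which meets $B_{Cn}(x)$ is $D$-regular on $B_{Cn}(x)$ with high probability, uniformly in the set and in $x$. Note that \eqref{range} remains true when $n$ is multiplied by a positive constant.

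\begin{proposition}\label{conc}
For each $q\ge2$ there is $C_q$ such that, if $n\ge2$ and $M(\dist(x,A)+1)\le n$, then
\[
\|T_A(x)-\EE T_A(x)\|_{L^q(\PP)}\le C_q\sqrt n\,\log^2n .
\]
\end{proposition}
\begin{proof}
We may assume that $n$ is a large integer. All the burning times of $x$ which occur below are at most $n$. Hence an estimate $O(D)$ for them which holds with high probability also holds in $L^q$. By Lemma \ref{restart}(i) with $t=0$, replacing $A$ by $A\cap\overline{B_{Kn}(x)}$ changes $T_A(x)$ by $O(D)$ with high probability. So we may assume that $A\subset\overline{B_{Kn}(x)}$. Write $T=T_A(x)$.

For $j=0,\dots,n$, let
\[
H_j=\{y:u_A(j,y)>\theta\},\quad
\Lambda_j=\Z^d\cap N_{r_0+\sqrt d}(H_j),\quad
\Gamma_j=N_{\sqrt d}(\Lambda_j).
\]
These sets increase with $j$, and $A\subset H_j\subset\Gamma_j$. By Lemma \ref{finite}, $\Gamma_j\subset B_{Cn}(x)$.

If we change the coordinates of $\omega$ outside $\Lambda_j$, then the reaction does not change on $H_j$. Outside $H_j$ it still vanishes on the values taken by $u_A$ up to time $j$. So $u_A$ does not change on $[0,j]\times\R^d$, and neither does $\Lambda_j$. Consequently, the $\sigma$-algebras $\mathcal F_j$ generated by $\Lambda_j$ and $(\omega_k)_{k\in\Lambda_j}$ increase with $j$, and $\min\{T,j\}$ is $\mathcal F_j$-measurable. Conditionally on $\mathcal F_j$, the coordinates outside $\Lambda_j$ are independent with law $\nu$.

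Let $\omega^{(j)}$ agree with $\omega$ outside $\Lambda_j$, and with an independent copy of $\omega$ on $\Lambda_j$. Then $\omega^{(j)}$ has law $\PP$ and is independent of $\mathcal F_j$. Its reaction agrees with that of $\omega$ outside $N_D(\Gamma_j)$. With high probability, $A$ is $D$-regular for $\omega$ and $\Gamma_j$ is $D$-regular for $\omega^{(j)}$, on any prescribed ball $B_{Cn}(x)$. We work on this event.

Outside $\Gamma_j$ we have $T_A>j$. Each point of $\Gamma_j$ lies within a bounded distance of $H_j$, so \eqref{warm} and Proposition \ref{basic}(i) give $T_A\le j+2D$ on $\Gamma_j$. Therefore,
\begin{equation}\label{semi}
\big|T-\min\{T,j\}-T_{\Gamma_j}(x;\omega^{(j)})\big|\le CD.
\end{equation}
Indeed, this follows from Lemma \ref{restart} if $x\notin\Gamma_j$, and it is immediate if $x\in\Gamma_j$.

For $y\in\Gamma_{j+1}\setminus\Gamma_j$, we apply Lemma \ref{restart}(ii) at $y$, with a constant multiple of $n$ in place of $n$. Together with Proposition \ref{basic}(iii), this gives
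\[
j+1+2D\ge T_A(y)\ge j+\dist(y,\Gamma_j)/M-CD .
\]
Thus $\Gamma_j\subset\Gamma_{j+1}\subset N_{CD}(\Gamma_j)$ with high probability.

For a deterministic set $\Gamma$, let $\phi(\Gamma)=\EE T_\Gamma(x)$. The last inclusion and Proposition \ref{basic}(ii) give $\|\phi(\Gamma_{j+1})-\phi(\Gamma_j)\|_{L^q}\le C_qD$. Taking conditional expectations in \eqref{semi}, we also get
\[
\big\|\EE[T\,|\,\mathcal F_j]-\min\{T,j\}-\phi(\Gamma_j)\big\|_{L^q}\le C_qD.
\]
Hence the increments of the martingale $\EE[T\,|\,\mathcal F_j]$ are $O(D)$ in $L^q$. Since $\Gamma_0$ is deterministic, $\EE[T\,|\,\mathcal F_0]-\EE T$ is also $O(D)$ in $L^q$. Finally, $T\le n$ is $\mathcal F_n$-measurable, and Burkholder's inequality completes the proof.
\end{proof}

For $e\in\mathbb S^{d-1}$ and $b\in\R$, let $\Pi(e,b)=\{y:y\cdot e\le b\}$. We can now prove that there is a single spreading speed in each direction.

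\begin{theorem}\label{speed}
There is a deterministic Lipschitz function $c:\mathbb S^{d-1}\to[1/M,M]$ with the following property. Let $e\in\mathbb S^{d-1}$ and $\alpha\in(1/2,1)$. Then almost surely, for all large $n$,
\begin{equation}\label{rate}
\Big|T_{\Pi(e,b)}(x)-\frac{(x\cdot e-b)_+}{c(e)}\Big|\le n^\alpha\quad\text{whenever }|x|,|b|\le n.
\end{equation}
Moreover, almost surely, the solution $u=u_{\Pi(e,0)}$ satisfies the following for every $\rho>0$, as $t\to\infty$.
\begin{enumerate}
\item[(i)] $u(t,x)\to0$ uniformly for $|x|\le\rho t$ with $x\cdot e\ge c(e)t+t^\alpha$.
\item[(ii)] $u(t,x)\to1$ uniformly for $|x|\le\rho t$ with $x\cdot e\le c(e)t-t^\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $e$ and $\alpha'\in(1/2,\alpha)$, and let $a(r)=\EE T_{\Pi(e,0)}(re)$ for $r\ge0$. Translating by a lattice vector close to $x-(x\cdot e-b)e$, and using Proposition \ref{basic}(i) and (ii), we obtain
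\begin{equation}\label{mean}
\big|\EE T_{\Pi(e,b)}(x)-a((x\cdot e-b)_+)\big|\le C .
\end{equation}
Since $T_{\Pi(e,b)}$ is nonincreasing in $b$, it follows that $a(r)\le a(r')+C$ for $r\le r'$.

We apply Proposition \ref{conc} with arbitrarily large $q$ to lattice points $y$ and integers $b$, and then use Proposition \ref{basic}(i) and (ii). For any fixed $C'$, this shows that with high probability
\begin{equation}\label{flat}
\big|T_{\Pi(e,b)}(y)-a((y\cdot e-b)_+)\big|\le n^{\alpha'}\quad\text{for all }|y|,|b|\le C'n .
\end{equation}

Let $r,s>0$ with $n=r+s$ large. Put $A=\Pi(e,0)$, $\Gamma=\Pi(e,r)$ and $x=ne$. By \eqref{flat}, inside the ball $B_{2KMn}(x)$ we have
\[
T_A\le a(r)+2n^{\alpha'}\ \text{ on }\Gamma,\qquad T_A>a(r)-2n^{\alpha'}\ \text{ outside }\Gamma .
\]
We apply Lemma \ref{restart} with $\omega'=\omega$ and with $2Mn$ in place of $n$. If $a(r)<2n^{\alpha'}$, we use $T_A\ge T_\Gamma$ instead of part (ii). It follows that $|T_A(x)-a(r)-T_\Gamma(x)|\le Cn^{\alpha'}$ with high probability. Taking expectations and using \eqref{mean}, we get
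\[
|a(r+s)-a(r)-a(s)|\le C(1+r+s)^{\alpha'},\qquad\forall r,s\ge0.
\]
Hence $\bar a(r)=\lim_{k\to\infty}2^{-k}a(2^kr)$ exists and is additive, and $|a(r)-\bar a(r)|\le C(1+r)^{\alpha'}$. Being locally bounded, $\bar a$ is linear, say $\bar a(r)=r/c(e)$. Proposition \ref{basic}(iii) gives $1/M\le c(e)\le M$.

Now \eqref{rate} follows from \eqref{flat} and the Borel--Cantelli lemma. Statements (i) and (ii) follow from \eqref{rate} with $\alpha'$ in place of $\alpha$, together with Theorem \ref{width} and Proposition \ref{basic}(iv).

It remains to prove that $c$ is Lipschitz. Let $e\cdot e'>0$. On $\Pi(e,0)\cap B_{2KMn}(ne)$ we have $T_{\Pi(e',0)}\le C|e-e'|n+M$. By Lemma \ref{restart}(i), with high probability,
\[
T_{\Pi(e',0)}(ne)\le T_{\Pi(e,0)}(ne)+C|e-e'|n+CD .
\]
Dividing by $n$ and letting $n\to\infty$, we obtain $(e\cdot e')/c(e')\le1/c(e)+C|e-e'|$. Exchanging $e$ and $e'$ completes the proof.
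\end{proof}

\section{Homogenization}

Define $H(p)=|p|\,c(p/|p|)$ for $p\ne0$, and $H(0)=0$. For a nonempty closed set $A$, consider
\begin{equation}\label{eik}
H(\nabla S)=1\ \text{ in }\R^d\setminus A,\qquad S=0\ \text{ on }A .
\end{equation}
This problem has at most one nonnegative Lipschitz viscosity solution. Indeed, $v=1-e^{-S}$ is a bounded uniformly continuous solution of $v+H(\nabla v)=1$ outside $A$, and the comparison principle of \cite{CL} applies. The existence of a solution will be shown below, and we denote it by $S_A$. The sets $\{S_A<t\}$ describe the motion of $A$ with outer normal velocity $c(e)$ at points with outer normal $e$.

We consider solutions $u_\varepsilon$ of the rescaled equation
\begin{equation}\label{eps}
\partial_tu_\varepsilon=\varepsilon\Delta u_\varepsilon+\varepsilon^{-1}f(x/\varepsilon,u_\varepsilon,\omega).
\end{equation}

\begin{theorem}\label{hom}
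There is an event of probability one on which all of the following hold.
\begin{enumerate}
\item[(i)] Let $A\ne\emptyset$ be closed. Suppose that, on each compact set disjoint from $A$, $u_\varepsilon(0,\cdot)=0$ for small $\varepsilon$. Then $u_\varepsilon\to0$ locally uniformly in $\{0\le t<S_A(x)\}$.
\item[(ii)] Let $G\ne\emptyset$ be open and $\theta'>\theta_0$. Suppose that, on each compact subset of $G$, $u_\varepsilon(0,\cdot)\ge\theta'$ for small $\varepsilon$. Then $u_\varepsilon\to1$ locally uniformly in $\{t>S_{\overline G}(x)\}$.
\item[(iii)] Let $u$ be a solution of \eqref{eq} with compactly supported initial value, which converges to $1$ locally uniformly. Then, as $t\to\infty$, $u(t,tx)\to1$ locally uniformly in
\[
\mathcal W=\{x:\ x\cdot e<c(e)\ \text{ for all }e\in\mathbb S^{d-1}\},
\]
and $u(t,tx)\to0$ locally uniformly outside $\overline{\mathcal W}$.
\end{enumerate}
\end{theorem}
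\begin{proof}
Let $\mathcal E$ be a countable dense subset of $\mathbb S^{d-1}$. Let $\mathcal D$ be the family of nonempty finite unions of closed cubes with rational vertices, where single points are allowed as cubes. By Theorems \ref{width} and \ref{speed}, the following hold on an event of probability one. First, \eqref{rate} holds with $\alpha=2/3$ for every $e\in\mathcal E$. Second, given $\Gamma\in\mathcal D$, $e\in\mathcal E$ and $\rho>0$, for all large integers $n$ the set $n\Gamma$ and all the sets $\Pi(e,b)$ with $b\in\Z$, $|b|\le\rho n$, are $\log^2n$-regular on $B_{\rho n}(0)$. We fix $\omega$ in this event.

\smallskip
\noindent{\it Claim.} For $\Gamma\in\mathcal D$, the functions $T_{n\Gamma}(n\,\cdot)/n$ converge locally uniformly to a solution $S_\Gamma$ of \eqref{eik} with $A=\Gamma$.

\smallskip
By Proposition \ref{basic}, each subsequence has a further subsequence which converges locally uniformly to an $M$-Lipschitz function $S$. It vanishes on $\Gamma$ and satisfies $S\ge\dist(\cdot,\Gamma)/M$. By uniqueness, it suffices to show that $S$ is a viscosity solution.

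Let $\varphi\in C^1$, and suppose that $S-\varphi$ has a local extremum at $x_0\notin\Gamma$. Write $\nabla\varphi(x_0)=|p|e$ with $|e|=1$. For small $s>0$, choose $e'\in\mathcal E$ with $|e-e'|\le s$, and put
\[
\Pi_n=\Pi\big(e',\lfloor n(x_0\cdot e'-s)\rfloor\big).
\]
By \eqref{rate}, $T_{\Pi_n}(nx_0)/n\to s/c(e')$.

Suppose that the extremum is a minimum. On the part of $B_{2KMs}(x_0)$ where $(y-x_0)\cdot e'\ge-s$, we have $S(y)\ge S(x_0)-|p|s-o(s)>0$. We apply Lemma \ref{restart}(ii) at $nx_0$ to the sets $n\Gamma$ and $\Pi_n$, with $2Msn$ in place of $n$. Letting $n\to\infty$ along the subsequence, we get
\[
S(x_0)\ge S(x_0)-|p|s-o(s)+s/c(e').
\]
Dividing by $s$ and letting $s\to0$ gives $|p|c(e)\ge1$.

Suppose that the extremum is a maximum. On the part of the same ball where $(y-x_0)\cdot e'\le-s$, we have $S(y)\le S(x_0)-|p|s+o(s)$. In the same way, Lemma \ref{restart}(i) gives $|p|c(e)\le1$. This proves the claim.

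\smallskip
By the claim, regularity and Proposition \ref{basic}(iv), we have, locally uniformly,
\begin{equation}\label{conv}
u_{n\Gamma}(nt,nx)\to1\ \text{ in }\{t>S_\Gamma(x)\},\qquad
u_{n\Gamma}(nt,nx)\to0\ \text{ in }\{0\le t<S_\Gamma(x)\}.
\end{equation}
Let $A$ be any nonempty closed set, and let $\Gamma_k\in\mathcal D$ satisfy $\dist(\cdot,\Gamma_k)\to\dist(\cdot,A)$ locally uniformly. By the stability and uniqueness of viscosity solutions, $S_{\Gamma_k}$ converges locally uniformly to a solution $S_A$ of \eqref{eik}. In what follows, $n=\lceil1/\varepsilon\rceil$, and $\tilde u(t,x)=u_\varepsilon(\varepsilon t,\varepsilon x)$, which solves \eqref{eq}.

(i) Let $Q$ be a compact subset of $\{0\le t<S_A(x)\}$. For arbitrarily large $\rho$, we can choose $\Gamma\in\mathcal D$ which contains a neighborhood of $A\cap\overline{B_\rho(0)}$ and satisfies $t<S_\Gamma(x)$ on $Q$. For small $\varepsilon$, $\tilde u(0,\cdot)$ vanishes on $B_{\rho n/2}(0)\setminus n\Gamma$. On $n\Gamma$, Proposition \ref{basic}(iv) gives $u_{n\Gamma}(CD,\cdot)\ge1-\zeta$ for a suitable $C\ge2$. If $\rho$ is large in terms of $Q$, Lemma \ref{stab} then yields
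\[
u_\varepsilon(t,x)\le u_{n\Gamma}(t/\varepsilon+CD+1,\,x/\varepsilon)+2\zeta,\qquad\forall(t,x)\in Q.
\]
The right-hand side tends to zero uniformly on $Q$ by \eqref{conv}.

(ii) Let $Q$ be a compact subset of $\{t>S_{\overline G}(x)\}$. Choose $\Gamma\in\mathcal D$ with $\Gamma\subset G$ and $t>S_\Gamma(x)$ on $Q$. The solution of $y'=f_0(y)$ with $y(0)=\theta'$ tends to $1$. By Lemma \ref{finite}, there are therefore $t'$ and $R'$ such that $\tilde u(0,\cdot)\ge\theta'$ on $B_{R'}(z)$ implies $\tilde u(t',\cdot)\ge\psi(\cdot-z)$. For small $\varepsilon$, this applies to every $z\in n\Gamma$. Hence $\tilde u(t'+\cdot,\cdot)\ge u_{n\Gamma}$, and \eqref{conv} gives the result.

(iii) We check that $S(x)=\max_e\,x\cdot e/c(e)$ equals $S_{\{0\}}$. This function is convex, positively homogeneous, and positive for $x\neq0$. If it is touched from above at $x\ne0$, then it is differentiable there with gradient $e/c(e)$ for some $e$, so $H(\nabla S(x))=1$. If it is touched from below with gradient $p$, then $p\cdot x=S(x)\ge p\cdot x/H(p)$, so $H(p)\ge1$. Thus $S=S_{\{0\}}$ and $\mathcal W=\{S<1\}$.

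The convergence to $0$ follows from (i) with $A=\{0\}$. Since $u(t_0,\cdot)\ge\psi$ for some $t_0$, the convergence to $1$ follows from \eqref{conv} with $\Gamma=\{0\}$.
\end{proof}

\begin{remark}
For $d\le3$, the theorem of \cite{ZZ1} needs no analogue of (H3), and it allows a small positive initial temperature outside $A$. We do not treat such initial values here. For $d\ge4$, it remains open whether (H3) can be removed.
\end{remark}

\section{An application}

In this section, we verify the hypotheses for three classes of habitats. Theorems \ref{width}, \ref{speed} and \ref{hom} apply to each of them in every dimension. Let $g_0$ be a Lipschitz function which vanishes on $[0,\theta]\cup\{1\}$, is positive on $(\theta,1)$, is $C^1$ on $[\theta,1]$, and satisfies $g_0'(\theta^+)>0>g_0'(1)$.

\smallskip
\noindent{\it Random checkerboards.} Let $\chi\ge0$ be Lipschitz and compactly supported, with $\sum_k\chi(x-k)\equiv1$. Let the $\omega_k$ be i.i.d.\ with an arbitrary compactly supported law in $(0,\infty)$, and set
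\[
f(x,u,\omega)=\sum_{k\in\Z^d}\omega_k\,\chi(x-k)\,g_0(u).
\]
We take $E$ to be the support of this law and $\star=\max E$. Then (H1)--(H3) hold with $g=\star\,g_0$. More generally, $\omega_kg_0(u)$ may be replaced by $F(u,\omega_k)$, where $F$ is Lipschitz, is nondecreasing in its second argument, and obeys (H2) with $g=F(\cdot,\star)$. This covers random ignition temperatures, and also reactions which vanish at intermediate temperatures.

\smallskip
\noindent{\it Poisson clouds.} Let $\mathcal P$ be a Poisson process in $\R^d$ with positive intensity, let $\chi\ge0$ be Lipschitz and compactly supported, and set
\[
f(x,u,\omega)=\Big(1+\sup_{z\in\mathcal P}\chi(x-z)\Big)g_0(u).
\]
We take $E$ to be the space of closed subsets of $[0,1]^d$, $\omega_k=(\mathcal P-k)\cap[0,1]^d$, and $\star=[0,1]^d$. Then $g=(1+\max\chi)g_0$. The set $E_\delta$ consists of the configurations which are sufficiently dense in the cube, and it has positive probability.

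\smallskip
\noindent{\it Sparse modifications.} Let $\tilde f$ be any reaction which satisfies (H1) and (H2), and choose $g=Cg_0\ge\tilde f$. Let $\xi_k\in\{0,1\}$ be i.i.d.\ and independent of $\omega$, with $\PP(\xi_k=1)=p>0$. Let $0\le\chi\le1$ be Lipschitz and compactly supported, with $\chi=1$ on $B_{r_0+\sqrt d}(0)$. Then
\[
f=\tilde f+(g-\tilde f)\max_{k\in\Z^d}\xi_k\,\chi(x-k)
\]
satisfies (H1)--(H3) for the variables $(\omega_k,\xi_k)$. Here $\star$ is any pair with second entry $1$, and $E_\delta=\{\xi=1\}$. Since $p$ is arbitrary, every reaction satisfying (H1) and (H2) homogenizes after a modification on a set of arbitrarily small density.

\section{Appendix}

In this section, we prove the Liouville theorem which was used in Lemma \ref{top}. Let $h$ be locally Lipschitz and let $h'_-(s)=\liminf_{r\to0}(h(s+r)-h(s))/r$. A $C^2$ solution of $-\Delta V=h(V)$ is called stable if
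\begin{equation}\label{stable}
\int h'_-(V)\varphi^2\le\int|\nabla\varphi|^2\quad\text{for all }\varphi\in C_c^\infty .
\end{equation}
We use the following result of Cabr\'e, Figalli, Ros-Oton and Serra \cite[Theorem 1.2]{CFRS}. If $h\ge0$ and $W$ is a stable solution in $B_1\subset\R^d$, then in every dimension
\begin{equation}\label{cfrs}
\|\nabla W\|_{L^2(B_{1/2})}\le C\|W\|_{L^1(B_1)}.
\end{equation}
If $d\le9$, then also $\|W\|_{C^{a}(\overline{B_{1/2}})}\le C\|W\|_{L^1(B_1)}$. The constants $C$ and $a>0$ depend only on $d$. For low dimensions, the next theorem is a known consequence of these estimates; see Dupaigne and Farina \cite{DF}.

\begin{theorem}\label{liouville}
Let $g$ be as in (H2). Then every stable solution $V:\R^d\to[0,1]$ of $-\Delta V=g(V)$ is constant.
\end{theorem}
\begin{proof}
If $d\le9$, we apply the H\"older estimate to $V(r\,\cdot)$ and let $r\to\infty$. So let $d\ge10$, and suppose that $V$ is not constant. Put $m=\inf V$. Then $V>m$, since $V$ is superharmonic.

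If $m>\theta$, comparison with the solution of $y'=g(y)$, $y(0)=m$, gives $V\equiv1$, a contradiction.

Suppose that $m=\theta$. Choose $\delta,k>0$ with $g(u)\ge k(u-\theta)$ on $[\theta,\theta+\delta]$. Let $\varphi$ be the principal Dirichlet eigenfunction of a ball centered at $0$ whose eigenvalue is less than $k$, normalized by $\varphi(0)=\max\varphi=1$. Given $z$, let $s>0$ be the largest number with $\theta+s\varphi(\cdot-z)\le V$ on the translated ball. The two functions touch at an interior point. If $s\le\delta$, then at this point $-\Delta V\ge ks\varphi>-\Delta(s\varphi)$, which is impossible. Hence $V(z)>\theta+\delta$ for every $z$, a contradiction.

It remains to consider $m<\theta$. Let $d\mu=g(V)\,dx$. By the Riesz decomposition theorem,
\[
V(x)=m+c_d\int|x-y|^{2-d}\,d\mu(y),
\]
and $\mu\ne0$. Set $q(r)=r^{2-d}\mu(B_r)$, and let $\overline V_r$ be the average of $V$ over $B_r=B_r(0)$. Since $\int|y|^{2-d}d\mu<\infty$, dominated convergence gives $q(r)\to0$ and $\overline V_r\to m$ as $r\to\infty$. Maximizing $q$ over half-lines, we find arbitrarily large $r$ such that
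\[
q(r)>0\qquad\text{and}\qquad q(r')\le q(r)\quad\text{for all }r'\ge r.
\]
For such $r$, a dyadic decomposition gives
\[
\int_{B_{4r}}|\nabla V|\le Cr^d\int\max\{r,|y|\}^{1-d}\,d\mu(y)\le Cr^{d-1}q(r).
\]
We apply \eqref{cfrs} to $W=V(4r\,\cdot)-\overline V_{4r}$. By Poincar\'e's inequality, we get
\begin{equation}\label{up}
\int_{B_{2r}}|\nabla V|^2\le Cr^{d-2}q(r)^2 .
\end{equation}

On the other hand, let $\chi\in C_c^\infty(B_{2r})$ satisfy $0\le\chi\le1$, $\chi=1$ on $B_r$ and $|\nabla\chi|\le C/r$. For large $r$, we have $V-\overline V_{2r}\ge(\theta-m)/2$ wherever $g(V)>0$. Testing the equation with $(V-\overline V_{2r})\chi^2$ and using Poincar\'e's inequality again, we obtain
\[
\frac{\theta-m}2\,r^{d-2}q(r)\le\int g(V)(V-\overline V_{2r})\chi^2\le C\int_{B_{2r}}|\nabla V|^2 .
\]
Together with \eqref{up}, this gives $\theta-m\le Cq(r)$ for arbitrarily large $r$, which contradicts $q(r)\to0$.
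\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} S. Armstrong and P. Cardaliaguet, Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions, {\it J. Eur. Math. Soc.} 20 (2018), 797--864.
\bibitem{ACS} S. Armstrong, P. Cardaliaguet and P. E. Souganidis, Error estimates and convergence rates for the stochastic homogenization of Hamilton--Jacobi equations, {\it J. Amer. Math. Soc.} 27 (2014), 479--540.
\bibitem{BS} G. Barles and P. E. Souganidis, A new approach to front propagation problems: theory and applications, {\it Arch. Ration. Mech. Anal.} 141 (1998), 237--296.
\bibitem{BH} H. Berestycki and F. Hamel, Front propagation in periodic excitable media, {\it Comm. Pure Appl. Math.} 55 (2002), 949--1032.
\bibitem{BK} J. van den Berg and H. Kesten, Inequalities for the time constant in first-passage percolation, {\it Ann. Appl. Probab.} 3 (1993), 56--80.
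\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, {\it Acta Math.} 224 (2020), 187--252.
\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton--Jacobi equations, {\it Trans. Amer. Math. Soc.} 277 (1983), 1--42.
\bibitem{DF} L. Dupaigne and A. Farina, Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains, {\it Anal. PDE} 15 (2022), 551--566.
\bibitem{FZ} J. Fang and X.-Q. Zhao, Traveling waves for monotone semiflows with weak compactness, {\it SIAM J. Math. Anal.} 46 (2014), 3678--3704.
\bibitem{FS} W. M. Feldman and P. E. Souganidis, Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations, {\it J. Math. Pures Appl.} 108 (2017), 751--782.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} 65 (1977), 335--361.
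\bibitem{FI} J. Fischer and J. Ingmanns, Quantitative homogenization of forced geometric motions through random fields of obstacles, arXiv:2603.12179.
\bibitem{GF} J. G\"artner and M. I. Freidlin, On the propagation of concentration waves in periodic and random media, {\it Soviet Math. Dokl.} 20 (1979), 1282--1286.
\bibitem{LZ} J. Lin and A. Zlato\v{s}, Stochastic homogenization for reaction-diffusion equations, {\it Arch. Ration. Mech. Anal.} 232 (2019), 813--871.
\bibitem{LS} P.-L. Lions and P. E. Souganidis, Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media, {\it Comm. Partial Differential Equations} 30 (2005), 335--375.
\bibitem{NR} J. Nolen and L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1021--1047.
\bibitem{WLL} H. F. Weinberger, M. A. Lewis and B. Li, Analysis of linear determinacy for spread in cooperative models, {\it J. Math. Biol.} 45 (2002), 183--218.
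\bibitem{Xin} J. Xin, Existence of planar flame fronts in convective-diffusive periodic media, {\it Arch. Ration. Mech. Anal.} 121 (1992), 205--233.
\bibitem{YZ} X. Yu and X.-Q. Zhao, Propagation phenomena for a reaction-advection-diffusion competition model in a periodic habitat, arXiv:1410.4591.
\bibitem{ZZ1} Y. P. Zhang and A. Zlato\v{s}, Long time dynamics for combustion in random media, {\it Arch. Ration. Mech. Anal.} 243 (2022), 33--94.
\bibitem{ZZ2} Y. P. Zhang and A. Zlato\v{s}, Quantitative homogenization for combustion in random media, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024), 853--876.
\bibitem{Zil} B. Ziliotto, Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample, {\it Comm. Pure Appl. Math.} 70 (2017), 1798--1809.
\bibitem{Z13} A. Zlato\v{s}, Generalized traveling waves in disordered media: existence, uniqueness, and stability, {\it Arch. Ration. Mech. Anal.} 208 (2013), 447--480.
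\bibitem{Z17} A. Zlato\v{s}, Propagation of reactions in inhomogeneous media, {\it Comm. Pure Appl. Math.} 70 (2017), 884--949.
\end{thebibliography}
\end{document}
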